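\documentclass[12pt]{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}

\newcommand{\conv}{{\mathrm{conv}}\,}
\newcommand{\ee}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Kos}{{\mathcal K}^n_{os}}

\begin{document}

\title[The characterization of Blaschke addition]{A SHORT PROOF OF THE CHARACTERIZATION OF BLASCHKE ADDITION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Gardner, Parapatits, and Schuster that characterizes Blaschke addition of origin-symmetric convex bodies. A scaling argument applied to two boxes replaces the use of zonoids, $M$-addition, and Hlawka's inequality. The same proof extends the theorem to the plane.
\end{abstract}

\maketitle

\section{Introduction}

The Blaschke sum $K\,\sharp\,L$ of two convex bodies is formed by adding their surface area measures. It was considered for polytopes by Minkowski \cite{Min97}, for smooth bodies by Blaschke \cite{Bla56}, and in general by Fenchel and Jessen \cite{FenJ38}. It is especially useful in questions about projections onto hyperplanes, whose areas it simply adds; see \cite[Chapters~3 and~4]{Gar06}.

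Gardner, Hug, and Weil \cite{GHW} asked which basic properties distinguish the familiar operations of convex geometry from all others, and found answers for Minkowski and $L_p$ addition. For Blaschke addition, the answer is due to Gardner, Parapatits, and Schuster \cite{GPS}. They measure the distance $\delta_{LP}$ between two origin-symmetric convex bodies by applying the L\'{e}vy-Prokhorov metric to their surface area measures, and they prove the case $n\ge 3$ of the following theorem.

\smallskip

{\bf Theorem A}. {\em Let $n\ge 2$. The operations between origin-symmetric convex bodies in $\R^n$ that are $GL(n)$ covariant and uniformly continuous with respect to $\delta_{LP}$ are exactly those of the form $K*L=aK\,\sharp\,bL$, where the constants $a,b\ge 0$ are not both zero.}

\smallskip

See Theorem~\ref{main} below. The proof in \cite{GPS}, the only one we are aware of, transfers the operation to full-dimensional zonoids, compares two topologies on the class of zonoids, and extends the operation to lower-dimensional zonoids by a completeness argument. The extension is then identified as an $M$-addition by the structure theory of \cite{GHW}, and Hlawka's inequality shows that $M$ is a rectangle. Along the way, Minkowski addition of zonoids is characterized. That result, which we neither use nor reprove, is false in the plane (see Example~\ref{hull}).

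The proof given here stays within the class of convex bodies and consists of two short lemmas. The first says that the brightness function of $K*L$ is obtained pointwise from those of $K$ and $L$ by means of a fixed function $F$ of two variables. Its ingredients are borrowed. The passage to brightness functions comes from \cite{GPS}, and the idea of finding such a function by letting invertible maps tend to a map of rank one comes from \cite[Lemmas~4.1 and~7.4]{GHW}.

The new idea is in the second lemma. Tilt two opposite facets of a box through a small angle, keeping all facet areas fixed. The box then moves only slightly in the metric $\delta_{LP}$, {\em however large it is}. If this is done to two boxes $K$ and $L$, the change in the surface area of $K*L$ therefore remains bounded when both are dilated, and so it must be zero. Comparing the tilts in two opposite directions shows that $K*L$ is itself a box. This makes $F$ additive, and Theorem~A follows.

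Sections~\ref{prelim} and~\ref{LP} collect the standard facts needed about convex bodies and the L\'{e}vy-Prokhorov metric. Section~\ref{properties} contains the easy half of Theorem~A and the first lemma, and Section~\ref{Blaschke} contains the second lemma and the end of the proof. No novelty is claimed for the statements called propositions.

\section{Definitions and preliminaries}\label{prelim}

We work in $\R^n$, $n\ge 2$, with origin $o$, standard basis $e_1,\dots,e_n$, unit ball $B^n$, and unit sphere $S^{n-1}$. The class of compact convex sets $K=-K$ with nonempty interior is denoted by $\Kos$.

A {\em measure} is a finite nonnegative Borel measure on $S^{n-1}$, and all integrals are over $S^{n-1}$. For $u\in S^{n-1}$, let $\sigma_u$ be the measure consisting of unit masses at $u$ and $-u$. A function $f$ is {\em homogeneous} if $f(rx)=rf(x)$ for $r>0$. Each continuous function on $S^{n-1}$ has a continuous homogeneous extension to $\R^n$, so equality and weak convergence of measures can be tested on continuous homogeneous functions.

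The {\em surface area measure} $S(K,\cdot)$ of $K\in\Kos$ assigns to a Borel set $E$ the $(n-1)$-dimensional Hausdorff measure of the set of boundary points of $K$ having an outer unit normal in $E$. Its total mass is the surface area $S(K)$. It satisfies $S(rK,\cdot)=r^{n-1}S(K,\cdot)$ for $r>0$, and it depends weakly continuously on $K$ with respect to the Hausdorff metric \cite[Section~4.2]{Sch93}. By Minkowski's existence theorem and Aleksandrov's uniqueness theorem \cite[Theorems~A.3.2 and~3.3.1]{Gar06}, the map $K\mapsto S(K,\cdot)$ is a bijection from $\Kos$ onto the set of even measures not concentrated on a great subsphere. Thus, if $K,L\in\Kos$ and $a,b\ge 0$ are not both zero, the equation
\begin{equation}\label{sum}
S(aK\,\sharp\,bL,\cdot)=a^{n-1}S(K,\cdot)+b^{n-1}S(L,\cdot)
\end{equation}
defines a unique body $aK\,\sharp\,bL\in\Kos$. It is the {\em Blaschke sum} of $aK$ and $bL$ if $a,b>0$, and it reduces to $aK$ if $b=0$ and to $bL$ if $a=0$.

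The {\em brightness function} of $K\in\Kos$, extended homogeneously to $\R^n$, is
\begin{equation}\label{bright}
p_K(x)=\frac12\int|x\cdot v|\,dS(K,v).
\end{equation}
It is positive for $x\neq o$, and for unit $x$ it gives the $(n-1)$-dimensional volume of the projection of $K$ onto $x^{\perp}$. {\em Aleksandrov's projection theorem} \cite[Theorem~3.3.6]{Gar06} says that if $K,L\in\Kos$ and $p_K=p_L$, then $K=L$.

By a {\em box} we mean a set $K=[-l_1,l_1]\times\cdots\times[-l_n,l_n]$ with all $l_i>0$. If $s_i$ is the area of either facet orthogonal to $e_i$, then
\begin{equation}\label{box}
S(K,\cdot)=\sum_{i=1}^n s_i\sigma_{e_i}\quad\text{and}\quad p_K(x)=\sum_{i=1}^n s_i|x_i|.
\end{equation}
Any $s_1,\dots,s_n>0$ can occur: take $2l_i=(s_1\cdots s_n)^{1/(n-1)}/s_i$.

It is convenient to label the linear images of a body by the way their normals transform. For $A\in GL(n)$, with inverse transpose $A^{-t}$, put
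$$K^A=\phi K,\quad\text{where}\quad\phi=|\det A|^{1/(n-1)}A^{-t}.$$
The relation between $\phi$ and $A$ is equivalent to $A=|\det\phi|\phi^{-t}$, so every $\phi\in GL(n)$ arises in this way.

\begin{prp}\label{transform}
If $K\in\Kos$, $A\in GL(n)$, and $f:\R^n\to\R$ is continuous and homogeneous, then
\begin{equation}\label{change}
\int f(v)\,dS(K^A,v)=\int f(Av)\,dS(K,v).
\end{equation}
\end{prp}

\begin{proof}
If $K$ is a polytope, $\phi$ takes a facet with area $s$ and outer unit normal $v$ to a facet with area $s|\det\phi||\phi^{-t}v|=s|Av|$ and outer unit normal $Av/|Av|$. These facets contribute $sf(Av)$ to the two sides of (\ref{change}). The general case follows by approximation with polytopes and weak continuity.
\end{proof}

\section{The L\'{e}vy-Prokhorov metric}\label{LP}

For $E\subset S^{n-1}$, let $E_\ee$ be the set of points of $S^{n-1}$ at Euclidean distance less than $\ee$ from some point of $E$. The {\em L\'{e}vy-Prokhorov distance} $d_{LP}(\mu,\nu)$ between two measures is the infimum of those $\ee>0$ for which
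$$\mu(E)\le\nu(E_\ee)+\ee\quad\text{and}\quad\nu(E)\le\mu(E_\ee)+\ee$$
hold for all Borel sets $E$. This is a metric, and convergence in it is the same as weak convergence \cite[Section~8.3]{Bog07}. Following \cite{GPS}, we write
$$\delta_{LP}(K,L)=d_{LP}\left(S(K,\cdot),S(L,\cdot)\right)$$
for $K,L\in\Kos$.

Two consequences of the definition will be used. Taking $E=S^{n-1}$ gives
\begin{equation}\label{mass}
|S(K)-S(L)|\le\delta_{LP}(K,L).
\end{equation}
Also, for unit vectors $u_i,w_i$ and weights $s_i>0$ of any size,
\begin{equation}\label{move}
d_{LP}\Big(\sum_{i=1}^n s_i\sigma_{u_i},\sum_{i=1}^n s_i\sigma_{w_i}\Big)\le\max_i|u_i-w_i|.
\end{equation}
Indeed, if $\ee$ exceeds the maximum, then whenever one of the point masses of either measure lies in $E$, the corresponding point mass of the other lies in $E_\ee$.

\section{Properties of binary operations}\label{properties}

We consider the following properties of an operation $*:(\Kos)^2\to\Kos$. In each, the bodies range over $\Kos$.

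\medskip

1. ($GL(n)$ covariance) $\phi(K*L)=\phi K*\phi L$ for each $\phi\in GL(n)$. Equivalently, $(K*L)^A=K^A*L^A$ for each $A\in GL(n)$.

2. (Uniform continuity) For each $\ee>0$ there is an $\eta>0$ such that $\delta_{LP}(K*L,K'*L')<\ee$ whenever $\delta_{LP}(K,K')<\eta$ and $\delta_{LP}(L,L')<\eta$.

3. (Limit identity) Both $K*(rB^n)$ and $(rB^n)*K$ converge to $K$ in the metric $\delta_{LP}$ as $r\to 0+$.

\medskip

The easy half of Theorem~A is checked much as in \cite[Proposition~4.1 and Lemma~6.1]{GPS}.

\begin{prp}\label{easy}
If $a,b\ge 0$ are not both zero, then the operation $K*L=aK\,\sharp\,bL$ is $GL(n)$ covariant and uniformly continuous.
\end{prp}

\begin{proof}
By (\ref{change}), $S(K^A,\cdot)$ depends linearly on $S(K,\cdot)$. Hence, by (\ref{sum}), the bodies $(K*L)^A$ and $K^A*L^A$ have the same surface area measure and so coincide. Let $c=\max\{1,a^{n-1}+b^{n-1}\}$. If $\delta_{LP}(K,K')<\eta$ and $\delta_{LP}(L,L')<\eta$, then (\ref{sum}) gives
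$$S(K*L,E)\le S(K'*L',E_\eta)+c\eta\le S(K'*L',E_{c\eta})+c\eta$$
for every Borel set $E$. The same holds with the two pairs exchanged, so $\delta_{LP}(K*L,K'*L')\le c\eta$.
\end{proof}

The next lemma adapts the argument from \cite{GHW} mentioned in the introduction. Note that the operation is never applied to a lower-dimensional set.

\begin{lem}\label{pointwise}
If $*:(\Kos)^2\to\Kos$ is $GL(n)$ covariant and uniformly continuous, there is a homogeneous function $F:(0,\infty)^2\to(0,\infty)$ such that
\begin{equation}\label{F}
p_{K*L}(x)=F\left(p_K(x),p_L(x)\right)
\end{equation}
for all $K,L\in\Kos$ and $x\neq o$.
\end{lem}

\begin{proof}
Let $x,y\neq o$, and choose sequences $(A_m)$ and $(C_m)$ in $GL(n)$ converging to the linear maps $v\mapsto(x\cdot v)e_1$ and $v\mapsto(y\cdot v)e_1$, respectively. If $M\in\Kos$ and $f$ is continuous and homogeneous, then (\ref{change}) and the evenness of $S(M,\cdot)$ give
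$$\int f(v)\,dS(M^{A_m},v)\to\int f\left((x\cdot v)e_1\right)dS(M,v)=p_M(x)\left(f(e_1)+f(-e_1)\right).$$
Thus $S(M^{A_m},\cdot)\to p_M(x)\sigma_{e_1}$ weakly, and likewise $S(N^{C_m},\cdot)\to p_N(y)\sigma_{e_1}$ for $N\in\Kos$. Consequently,
\begin{equation}\label{test}
p_M(x)=p_N(y)\quad\Longleftrightarrow\quad\delta_{LP}\left(M^{A_m},N^{C_m}\right)\to 0.
\end{equation}

Suppose that $p_K(x)=p_{K'}(y)$ and $p_L(x)=p_{L'}(y)$. By covariance, (\ref{test}), and uniform continuity,
$$\delta_{LP}\left((K*L)^{A_m},(K'*L')^{C_m}\right)
=\delta_{LP}\left(K^{A_m}*L^{A_m},(K')^{C_m}*(L')^{C_m}\right)\to 0,$$
so $p_{K*L}(x)=p_{K'*L'}(y)$, by (\ref{test}) again. Therefore $p_{K*L}(x)$ depends only on the pair $(p_K(x),p_L(x))$. Every pair in $(0,\infty)^2$ occurs, as we see by taking balls, so (\ref{F}) defines $F$. Replacing $x$ by $rx$ in (\ref{F}) shows that $F$ is homogeneous.
\end{proof}

\section{The characterization of Blaschke addition}\label{Blaschke}

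The following lemma applies equally to any two coordinates, and so shows that $K*L$ is a box whenever $K$ and $L$ are. One pair of coordinates is all we need.

\begin{lem}\label{boxes}
Let $*:(\Kos)^2\to\Kos$ be $GL(n)$ covariant and uniformly continuous. If $K$ and $L$ are boxes, then $v_1v_2=0$ for $S(K*L,\cdot)$-almost all $v=(v_1,\dots,v_n)\in S^{n-1}$.
\end{lem}

\begin{proof}
Put $M=K*L$, and let $\eta$ correspond to $\ee=1$ in the definition of uniform continuity. Define $A_+,A_-\in GL(n)$ by
$$A_\pm e_2=(\cos\theta)e_2\pm(\sin\theta)e_1\quad\text{and}\quad A_\pm e_i=e_i\ \text{ for } i\neq 2,$$
where $\theta\in(0,\pi/2)$ is so small that $|A_\pm e_2-e_2|<\eta$.

Let $A$ be either of these maps. Each $Ae_i$ is a unit vector, so if $S(K,\cdot)=\sum_i s_i\sigma_{e_i}$, then $S(K^A,\cdot)=\sum_i s_i\sigma_{Ae_i}$ by (\ref{change}). Dilating both bodies by $r$ merely multiplies the weights by $r^{n-1}$. Hence (\ref{move}) gives $\delta_{LP}(rK,rK^A)<\eta$ for {\em every} $r>0$, and in the same way $\delta_{LP}(rL,rL^A)<\eta$. By (\ref{mass}), covariance, and the choice of $\eta$,
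$$r^{n-1}\left|S(M)-S(M^A)\right|\le\delta_{LP}(rM,rM^A)
=\delta_{LP}\left(rK*rL,\,rK^A*rL^A\right)<1.$$
Letting $r\to\infty$, we obtain $S(M^A)=S(M)$.

For $v\in S^{n-1}$ we have $|A_\pm v|^2=1\pm2v_1v_2\sin\theta$. Therefore (\ref{change}), with $f(v)=|v|$, yields
\begin{align*}
0&=2S(M)-S(M^{A_+})-S(M^{A_-})\\
&=\int\left(2-\sqrt{1+2v_1v_2\sin\theta}-\sqrt{1-2v_1v_2\sin\theta}\right)dS(M,v).
\end{align*}
Since the square root is strictly concave, the integrand is nonnegative and vanishes only where $v_1v_2=0$. The lemma follows.
\end{proof}

\begin{thm}\label{main}
Let $n\ge 2$. An operation $*:(\Kos)^2\to\Kos$ is $GL(n)$ covariant and uniformly continuous with respect to $\delta_{LP}$ if and only if there are $a,b\ge 0$, not both zero, such that $K*L=aK\,\sharp\,bL$ for all $K,L\in\Kos$. Here the right-hand side is $aK$ if $b=0$ and $bL$ if $a=0$.
\end{thm}

\begin{proof}
One direction is Proposition~\ref{easy}. For the other, let $F$ be as in Lemma~\ref{pointwise}. Let $K$ and $L$ be boxes with arbitrary facet areas $s_1,\dots,s_n>0$ and $t_1,\dots,t_n>0$. By Lemma~\ref{boxes}, $|v_1+v_2|=|v_1|+|v_2|$ for $S(K*L,\cdot)$-almost all $v$, so (\ref{bright}) gives
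$$p_{K*L}(e_1+e_2)=p_{K*L}(e_1)+p_{K*L}(e_2).$$
By (\ref{F}) and (\ref{box}), this reads
$$F(s_1+s_2,t_1+t_2)=F(s_1,t_1)+F(s_2,t_2).$$
Thus $F$ is additive as well as homogeneous, so $y-z\mapsto F(y)-F(z)$, for $y,z\in(0,\infty)^2$, is a well-defined linear extension of $F$ to $\R^2$. Since $F$ is positive, the coefficients of this linear function are nonnegative and not both zero. We may therefore write $F(s,t)=a^{n-1}s+b^{n-1}t$, with $a,b$ as in the statement.

Now let $K,L\in\Kos$ be arbitrary. By (\ref{F}), (\ref{sum}), and (\ref{bright}),
$$p_{K*L}=a^{n-1}p_K+b^{n-1}p_L=p_{aK\,\sharp\,bL},$$
and Aleksandrov's projection theorem gives $K*L=aK\,\sharp\,bL$.
\end{proof}

By (\ref{sum}), the bodies $aK\,\sharp\,b(rB^n)$ and $a(rB^n)\,\sharp\,bK$ converge to $aK$ and $bK$, respectively, as $r\to0+$. The limit identity property therefore holds exactly when $a=b=1$, and we recover \cite[Corollary~6.3]{GPS}, now with the plane included.

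\begin{cor}\label{cor}
For $n\ge 2$, Blaschke addition is the only operation $*:(\Kos)^2\to\Kos$ that is $GL(n)$ covariant, is uniformly continuous with respect to $\delta_{LP}$, and has the limit identity property.
\end{cor}

For $n\ge 3$, the examples in \cite[Section~6]{GPS} show that all the hypotheses are needed. The one used there to show that mere continuity does not suffice is Minkowski addition, which agrees with Blaschke addition when $n=2$. The following example serves in every dimension.

\begin{ex}\label{hull}
{\em Let $K*L=\conv(K\cup L)$. This operation is $GL(n)$ covariant and has the limit identity property. It is continuous in the Hausdorff metric, and hence in $\delta_{LP}$, because the two metrics induce the same topology on $\Kos$ (see \cite[Satz~VIII]{FenJ38} or \cite[Proposition~3.2]{GPS}). However, $K*K=K$, so it is not Blaschke addition. Uniform continuity therefore cannot be weakened to continuity in Theorem~\ref{main} or Corollary~\ref{cor}.

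In the plane, every origin-symmetric compact convex set is a zonoid. The same formula then defines a continuous, $GL(2)$ covariant operation between origin-symmetric zonoids that is not of the form $aK+bL$. Thus \cite[Theorem~B]{GPS}, on which the earlier proof rests, does not extend to $n=2$.}
\end{ex}

\end{document}
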